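\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\de}{\partial}
\newcommand{\ho}{\widehat{\omega}}
\newcommand{\hd}{\widehat{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
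\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[A uniform proof of Dubrovin duality for ADE resolutions]
{A uniform proof of Dubrovin duality and mirror symmetry for ADE resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brini, Ma and Strachan identified the equivariant quantum cohomology of an ADE
resolution with the Dubrovin dual of an extended affine Weyl Frobenius manifold,
and with a Landau--Ginzburg model on relativistic Toda spectral curves. Their
proof treats the three series separately and uses a computer in type E. We derive
both statements from one local calculation at a generic point of the discriminant
and a Liouville argument on the maximal torus. No explicit prepotential, flat
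coordinate or superpotential is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\RR$ be an irreducible simply-laced root system of rank $l$, and mark a node
$k$ of its Dynkin diagram:
\begin{itemize}
\item any node, if $\RR=\mathrm{A}_l$;
\item the trivalent node, if $\RR=\mathrm{D}_l$ ($l\geq4$) or $\RR=\mathrm{E}_l$.
\end{itemize}
Write $\ho=\omega_k$ for the corresponding fundamental weight. In the terminology
of \cite{BMS}, $(\RR,\ho)$ is a \emph{marked ADE pair}. It determines three
Frobenius manifolds.
\begin{itemize}
\item The Dubrovin--Zhang manifold $\cM_{\rm AW}$ lives on the orbit space of the
affine Weyl group extended by $\ho$ \cite{DZ}.
\item The manifold $\cM_{\rm GW}$ is the quantum cohomology of the minimal
resolution $Z$ of the du~Val singularity of type $\RR$. It is taken equivariantly
for a $\bbC^\times$-action that is trivial on the $k$-th exceptional curve.
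\item The manifold $\cM_{\rm LG}$ is defined by residues on degenerate spectral
curves of the relativistic Toda chain, with the spectral parameter $\lambda$ as
superpotential \cite{BvG}.
\end{itemize}

\subsection{Dubrovin duality and mirror symmetry}

Dividing the metric and product of a conformal Frobenius manifold $\cM$ by its
Euler field produces the \emph{Dubrovin dual} $\cM^\flat$ \cite{Du04}. For a
Landau--Ginzburg model this replaces $\lambda$ by $\log\lambda$. The dual is
singular along the \emph{discriminant}, where the Euler field is not invertible.
We will recover both $\cM_{\rm AW}^\flat$ and the Landau--Ginzburg residues from
the form of this singularity.

\subsection{Main results}

We give a new proof of the main theorem of \cite{BMS}.

\begin{thm*}[=Theorems~\ref{thm:dd} and~\ref{thm:ms}]
Every marked ADE pair gives a commutative diagram
\[
\begin{tikzcd}[column sep=small]
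\cM_{\rm AW}\arrow[rr,"\simeq"]\arrow[d,"\flat"'] & &
\cM_{\rm LG}\arrow[d,"\flat"]\\
\cM_{\rm AW}^\flat\arrow[dr,"\simeq"'] & &
\cM_{\rm LG}^\flat\arrow[dl,"\simeq"]\\
& \cM_{\rm GW} &
\end{tikzcd}
\]
\end{thm*}

In \cite{BMS} the top row is quoted from \cite{BvG}, and the rest is proved series
by series. Type A rests on the residue calculations of \cite{RS,BCR}, and type D
on a further residue calculation. In type E, the two products are first shown to
have polynomial components of bounded degree. They are then compared by computer
at $151$, $254$ and $434$ points, using explicit prepotentials and flat
coordinates. The theorem has since been extended to foldings \cite{Ma} and applied
in higher genus \cite{BM,FL}, but we know of no other proof covering all types.

Our proof has three steps.
\begin{enumerate}
\item Near a generic point of a mirror $z=0$ of the affine Weyl group, one
canonical coordinate of $\cM_{\rm AW}$ vanishes like $z^2$. The length of the root
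fixes the leading coefficient.
\item The critical points of $\lambda$ lie over such points. Summing the local
formula over a Weyl orbit gives the top row of the diagram.
\item The same formula shows that the products of $\cM_{\rm AW}^\flat$ and
$\cM_{\rm GW}$ have equal polar parts. Their difference is a Weyl-equivariant
Laurent polynomial that is bounded in the direction $\ho$, so it is a constant
invariant cubic form. In types D and E this forces it to vanish. In type A one
scalar remains, and we read it off at infinity.
\end{enumerate}
Beyond textbook facts, the inputs are the existence theorem for $\cM_{\rm AW}$
\cite{DZ} and the genus zero invariants of $Z$ \cite{BG,Mau}. The proof in
\cite{BMS} also starts from these. No result of \cite{BMS} or \cite{BvG} is used.

Several of the ideas are older. Dubrovin \cite{Du04} found the dual product for a
finite Coxeter group from its poles along the mirrors; there, homogeneity controls
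the behaviour at infinity. Step~(2) applies to the Toda curve his construction of
a superpotential by inverting a period \cite[App.~I]{Du96}; see also \cite{DNOPS}.
The limit along $\ho$ is due to \cite{DZ}, and \cite{BMS} combines it with Weyl
invariance to prove polynomiality. Trigonometric products attached to root systems
are studied in \cite{MH,BG,Sh}. Our main additional observation is that, once the
poles are subtracted, this one limit determines the product.

\subsection{Organisation of the paper}

Section~\ref{sec:setup} defines the three Frobenius manifolds and states the
results we quote. Steps (1), (2) and (3) occupy Sections~\ref{sec:disc},
\ref{sec:LG} and~\ref{sec:dd}. For a linear form or one-form $\theta$, we write
$\theta^2$ and $\theta^3$ for its tensor square and cube.

\section{Setup}\label{sec:setup}

\subsection{Background on Frobenius manifolds}

A conformal Frobenius manifold of charge one is a complex manifold with a flat
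holomorphic metric $\eta$, a commutative associative product $\circ$ with flat
unit $e$, and an Euler field $E$. The tensor
$c(X,X',X'')=\eta(X\circ X',X'')$ and its covariant derivative are symmetric, and
\[
\nabla\nabla E=0,\qquad \mathcal{L}_E\circ=\circ,\qquad \mathcal{L}_E\eta=\eta .
\]
Let $\cU$ be the operator $E\circ$. Then $\mathcal{L}_Ec=2c$ and
$\mathcal{L}_E\,\cU=\cU$. The flow of $e$ preserves $\eta$ and $\circ$, and
$[e,E]=e$. In a flat chart we therefore have
\begin{equation}\label{eq:shift}
\cU(y-\lambda e)=\cU(y)-\lambda .
\end{equation}
Wherever the eigenvalues $u_i$ of $\cU$ are distinct, they are local coordinates,
called \emph{canonical}, and
\begin{equation}\label{eq:can}
e=\sum_i\de_{u_i},\qquad E=\sum_iu_i\de_{u_i},\qquad
\eta=\sum_i\eta_i\,\rd u_i^2,\qquad c=\sum_i\eta_i\,\rd u_i^3 .
\end{equation}
The functions $\eta_i$ are holomorphic, nowhere zero and constant along $e$
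\cite[Lect.~3]{Du96}.

\subsubsection{Dubrovin duality}

Where $\cU$ is invertible, the dual structure $\cM^\flat$ is given by
\begin{equation}\label{eq:dual}
\eta^\flat(X,X')=\eta(\cU^{-1}X,X'),\qquad
c^\flat(X,X',X'')=c(X,\cU^{-1}X',\cU^{-1}X'') .
\end{equation}
The metric $\eta^\flat$ is the \emph{intersection form}. The dual product is
$E^{-1}\circ X\circ X'$, with unit $E$. From the definitions,
\begin{equation}\label{eq:unit}
c^\flat(E,\cdot,\cdot)=\eta^\flat,\qquad \mathcal{L}_Ec^\flat=0,
\end{equation}
and in canonical coordinates
\begin{equation}\label{eq:candual}
\eta^\flat=\sum_i\frac{\eta_i}{u_i}\,\rd u_i^2,\qquad
c^\flat=\sum_i\frac{\eta_i}{u_i^2}\,\rd u_i^3 .
\end{equation}

\subsection{The Frobenius manifolds of a marked pair}

Let $\cW$ be the Weyl group and $\fh$ the Cartan subalgebra. We identify $\fh$
with $\fh^*$ by the invariant form for which $\ip\beta\beta=2$ on roots. The
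positive roots, simple roots and fundamental weights are denoted by $\RR^+$,
$\alpha_i$ and $\omega_i$, and the root and weight lattices by $\Lambda_r$ and
$\Lambda_w$. Put
\[
\rho=\sum_i\omega_i,\qquad d_i=\ip{\omega_i}{\ho},\qquad \hd=d_k .
\]
For a marked pair, $d_i<\hd$ whenever $i\neq k$ \cite[Table~2]{DZ}. In type
$\mathrm{A}_l$ we write $n=l+1$.

\subsubsection{Extended affine Weyl orbit spaces}

Let $V=\fh\oplus\bbC$, with points $x=(h,s)$. The orbit sums
$Y_i(h)=\sum_{\gamma\in\cW\omega_i}\re^{\ip\gamma h}$ identify the quotient of the
torus $\cT=\fh/2\pi\ri\Lambda_r$ by $\cW$ with $\bbC^l$
\cite[Ch.~VI, \S3]{Bou}. Hence
\[
\varpi:V\longrightarrow M=\bbC^{l+1},\qquad
y_i=\re^{d_is}\,Y_i(h)\quad(i\leq l),\qquad y_{l+1}=s,
\]
is the quotient map for the affine Weyl group $\cW\ltimes2\pi\ri\Lambda_r$. By
\cite[(2.2)]{DZ}, its Jacobian is a non-zero constant times
\begin{equation}\label{eq:Delta}
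\Delta=\re^{\ip{\rho}{h+s\ho}}\prod_{\beta\in\RR^+}
\bigl(1-\re^{-\ip\beta h}\bigr).
\end{equation}
This has simple zeros along the \emph{mirrors} $\ip\beta h=2\pi\ri m$, where
$\beta\in\RR^+$ and $m\in\bbZ$. We write $V^{\rm reg}$ for their complement. Set
$q=\re^{s}$, and grade $\cA=\bbC[y_1,\dots,y_l,q]$ by $\deg y_i=d_i$ and
$\deg q=1$.

\begin{thm}[{Dubrovin--Zhang \cite[\S2, Thm.~2.1]{DZ}}]\label{thm:DZ}
There is a conformal Frobenius structure $\cM_{\rm AW}=(M,\eta,c,e,E)$ of charge
one with the following properties.
\begin{enumerate}
\item[(i)] The unit is $e=\de_{y_k}$. On $V^{\rm reg}$, the Euler field and the
intersection form are
\[
E=\hd^{\,-1}\de_s,\qquad \eta^\flat=-\ip{\rd h}{\rd h}+\hd\,\rd s^2 .
\]
\item[(ii)] The metric $\eta$ has flat coordinates $t_1,\dots,t_l$ and
$t_{l+1}=s$, with $\cA=\bbC[t_1,\dots,t_l,q]$ and $t_A$ homogeneous of degree
$d_A$ for $A\leq l$.
\item[(iii)] The components $c_{ABC}$ in these coordinates belong to $\cA$.
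\end{enumerate}
\end{thm}

The orbit space of the extended affine Weyl group is the further quotient of $M$
by $y_{l+1}\mapsto y_{l+1}+2\pi\ri$, to which the structure descends. From now on,
tensors without a subscript belong to $\cM_{\rm AW}$. As in \cite{BMS}, we regard
$\cM_{\rm AW}^\flat$ in its flat chart, that is, pulled back to $V^{\rm reg}$.

By (ii), $\det(\de t/\de y)$ is a non-zero constant. Taking determinants in the
first formula of \eqref{eq:dual} then gives
\begin{equation}\label{eq:det}
\varpi^*\det\cU=\mathrm{const}\cdot\Delta^2,\qquad \mathrm{const}\neq0 .
\end{equation}
So the discriminant $\Sigma=\{\det\cU=0\}\subset M$ is the image of the mirrors.

\subsubsection{Quantum cohomology of the resolution}

Let $\mathsf G<\mathrm{SL}(2,\bbC)$ be the finite group of type $\RR$, and
$Z\to\bbC^2/\mathsf G$ the minimal resolution. Let $\bbC^\times$ act on $\bbC^2$
with the weights $(\nu_1,\nu_2)$ of Table~\ref{tab:data}. We treat the equivariant
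parameter $\nu$ as a non-zero complex number and put $\hbar=\nu_1+\nu_2$. In every
column of the table,
\begin{equation}\label{eq:order}
\nu_1\nu_2\,|\mathsf G|=\hbar^2\,\hd .
\end{equation}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\RR$ & $\mathrm{A}_{n-1}$ & $\mathrm{D}_l$ & $\mathrm{E}_6$ & $\mathrm{E}_7$ &
$\mathrm{E}_8$\\ \hline
$(\nu_1,\nu_2)$ & $((n-k)\nu,\,k\nu)$ & $(\nu,\nu)$ & $(\nu,\nu)$ & $(\nu,\nu)$ &
$(\nu,\nu)$\\ \hline
$|\mathsf G|$ & $n$ & $4(l-2)$ & $24$ & $48$ & $120$\\ \hline
$\hd$ & $k(n-k)/n$ & $l-2$ & $6$ & $12$ & $30$\\ \hline
\end{tabular}
\medskip
\caption{Numerical data of the marked ADE pairs.}\label{tab:data}
\end{table}

Identify $\alpha_i$ with the equivariant class of the $i$-th exceptional curve.
The equivariant cohomology of $Z$ becomes $\fh\oplus\bbC\mathbf 1$, and
$H_2(Z,\bbZ)=\Lambda_r$ with $\int_bh=-\ip bh$. The manifold $\cM_{\rm GW}$ has
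unit $\mathbf 1$ and metric the Poincar\'e pairing. For $X,X'\in\fh$ this is
\begin{equation}\label{eq:etaGW}
\eta_{\rm GW}(\mathbf 1,\mathbf 1)=\frac1{\nu_1\nu_2|\mathsf G|},\qquad
\eta_{\rm GW}(\mathbf 1,X)=0,\qquad \eta_{\rm GW}(X,X')=-\ip X{X'} .
\end{equation}
Let $N_b$ be the unpointed genus zero invariant of degree $b$. By the divisor and
string equations, the product tensor at any point of $h+\bbC\mathbf 1$ restricts
to $\fh$ as
\begin{equation}\label{eq:cGWdef}
c_{\rm GW}|_\fh=c_0-\sum_{b\neq0}N_b\,\re^{-\ip bh}\,b^3,\qquad
c_0(X,X',X'')=\int_ZX\cup X'\cup X'' .
\end{equation}

\begin{thm}[{\cite[\S2]{BG}; for unequal weights in type A, \cite{Mau}}]
\label{thm:BG}
We have $N_{m\beta}=\hbar/m^3$ for $\beta\in\RR^+$ and $m\geq1$, and $N_b=0$ for
all other $b\neq0$. If $\nu_1=\nu_2$, then
$c_0=-\frac\hbar2\sum_{\beta\in\RR^+}\beta^3$.
\end{thm}

To write the product uniformly, put
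\[
c_\RR(h)=-\frac12\sum_{\beta\in\RR^+}\coth\Bigl(\frac{\ip\beta h}2\Bigr)\beta^3 .
\]
In type A, realise $\fh$ as $\{X\in\bbC^n:\sum_aX_a=0\}$ and let
$\sigma(X,X',X'')=\sum_aX_aX'_aX''_a$. Define a constant $\cW$-invariant cubic
form by
\[
K=\tfrac12(n-2k)\,\sigma\quad\text{in type A},\qquad
K=0\quad\text{in types D and E}.
\]
In type A the coordinates of $\omega_i$ are $1-i/n$ in the first $i$ places and
$-i/n$ in the others. For $i\leq j\leq m$ this gives
\begin{equation}\label{eq:typeA}
\begin{gathered}
\ip{\omega_i}{\omega_j}=\frac{i(n-j)}n,\qquad
\sigma(\omega_i,\omega_j,\omega_m)=\frac{i(n-2j)(n-m)}{n^2},\\
\sum_{\beta\in\RR^+}\beta^3(\omega_i,\omega_j,\omega_m)=i(n-m).
\end{gathered}
\end{equation}

\begin{prop}\label{prop:GW}
For every marked ADE pair, $c_{\rm GW}|_\fh=\hbar\,(c_\RR+K)$.
\end{prop}

\begin{proof}
After summing the geometric series in \eqref{eq:cGWdef}, the claim becomes
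$c_0=-\frac\hbar2\sum_{\beta\in\RR^+}\beta^3+\hbar K$. In types D and E this is
part of Theorem~\ref{thm:BG}.

In type A we recall the localisation calculation, with $\nu_1,\nu_2$ independent.
Put $w_a=a\nu_1-(n-a)\nu_2$. The toric surface $Z$ has fixed points
$p_1,\dots,p_n$, with tangent weights $-w_{a-1}$ and $w_a$ at $p_a$. The class
$\alpha_a$ restricts to $-w_{a-1}$ at $p_a$, to $w_{a+1}$ at $p_{a+1}$, and to
zero at the other fixed points. So
$\omega_i=\sum_a\ip{\omega_i}{\omega_a}\alpha_a$ restricts to $(n-i)\nu_2$ at
$p_1,\dots,p_i$ and to $i\nu_1$ at $p_{i+1},\dots,p_n$. For $i\leq j\leq m$ it
follows that $(\omega_i-i\nu_1)\cup(\omega_m-(n-m)\nu_2)=0$. Pairing with
$\omega_j$ gives
\[
c_0(\omega_i,\omega_j,\omega_m)=-\frac{i(n-m)}{n}\bigl(j\nu_1+(n-j)\nu_2\bigr).
\]
By \eqref{eq:typeA}, this says
$c_0=-\frac\hbar2\sum_{\beta\in\RR^+}\beta^3+\frac n2(\nu_1-\nu_2)\sigma$. For the
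weights of Table~\ref{tab:data} the last term is $\hbar K$.
\end{proof}

\subsubsection{Landau--Ginzburg models on spectral curves}

Fix any dominant weight $\omega\neq0$. Define $\cQ$, a polynomial in the $Y_i$ and
$\mu$, and its shift $\cP$ by
\[
\cQ(Y;\mu)=\prod_{\gamma\in\cW\omega}\bigl(\re^{\ip\gamma h}-\mu\bigr),\qquad
\cP(y;\lambda,\mu)=
\cQ\bigl(Y_i=\re^{-d_iy_{l+1}}(y_i-\delta_{ik}\lambda);\,\mu\bigr).
\]
Equivalently,
\begin{equation}\label{eq:roots}
\cP(y;\lambda,\mu)=\prod_{\gamma\in\cW\omega}\bigl(\re^{\ip\gamma h}-\mu\bigr)
\qquad\text{whenever }\varpi(h,s)=y-\lambda e .
\end{equation}
The spectral curve $C_y$ is the normalisation of the projective closure of
$\{\cP=0\}$. Since $\fh$ is an irreducible $\cW$-module,
\begin{equation}\label{eq:index}
\sum_{\gamma\in\cW\omega}\gamma^2=I_\omega\,\ip\cdot\cdot,\qquad
I_\omega=\frac{|\cW\omega|\,\ip\omega\omega}{l}.
\end{equation}
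We take $\phi^2=I_\omega^{-1}(\rd\log\mu)^2$.\footnote{The coefficient of
$\lambda$ in $\cP$ is written as in \cite[\S2]{BvG2}, so that $\lambda$ has degree
one for $E$. The constant in front of $\phi^2$ is chosen differently in
\cite{BMS}, where it includes the equivariant parameter. Changing it multiplies
both tensors in \eqref{eq:LG} by the same number.}
Let $\delta_X$ be the derivative along $X\in T_yM$ at fixed $\mu$. The tensors of
$\cM_{\rm LG}$ are defined for generic $y$, and then by continuation, as
\begin{equation}\label{eq:LG}
\begin{split}
\eta_{\rm LG}(X,X')&=\sum_{p}\Res_p
\frac{\delta_X\lambda\;\delta_{X'}\lambda}{\rd\lambda}\,\phi^2,\\
c_{\rm LG}(X,X',X'')&=\sum_{p}\Res_p
\frac{\delta_X\lambda\;\delta_{X'}\lambda\;\delta_{X''}\lambda}{\rd\lambda}\,\phi^2 ,
\end{split}
\end{equation}
where $p$ runs over the zeros of $\rd\lambda$ on $C_y$. The same formulas with
$\log\lambda$ in place of $\lambda$ define $\eta^\flat_{\rm LG}$ and
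$c^\flat_{\rm LG}$. Proposition~\ref{prop:LG} will show that \eqref{eq:LG} is a
Frobenius structure and that these two tensors form its dual.

\section{Dubrovin duality and mirror symmetry}

Both theorems use the linear isomorphism
\[
\Psi:V\longrightarrow\fh\oplus\bbC\mathbf 1,\qquad
\Psi(h,s)=h+\hbar\,\hd\,s\,\mathbf 1 .
\]

\begin{thm}[Dubrovin duality]\label{thm:dd}
For every marked ADE pair, $\cM_{\rm AW}^\flat\simeq\cM_{\rm GW}$. Precisely, on
$V^{\rm reg}$,
\[
\Psi^*\eta_{\rm GW}=\eta^\flat,\qquad \Psi^*c_{\rm GW}=\hbar\,c^\flat,\qquad
\Psi_*E=\hbar\mathbf 1 .
\]
\end{thm}

\begin{thm}[Mirror symmetry]\label{thm:ms}
For every marked ADE pair and every dominant weight $\omega\neq0$, we have
$\cM_{\rm LG}=\cM_{\rm AW}$ and $\cM_{\rm LG}^\flat\simeq\cM_{\rm GW}$. Precisely,
$\Psi^*\eta_{\rm GW}=\eta_{\rm LG}^\flat$ and
$\Psi^*c_{\rm GW}=\hbar\,c_{\rm LG}^\flat$ on $V^{\rm reg}$.
\end{thm}

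\begin{rmk}
At $\hbar=1$ the map $\Psi$ preserves metric, product and unit. For other values
the prepotential is multiplied by $\hbar$. This makes explicit the rescaling by
which \cite{BMS} restores the equivariant parameter.
\end{rmk}

\subsection{Canonical coordinates near the discriminant}\label{sec:disc}

Given a mirror $\ip\beta h=2\pi\ri m$, we use coordinates $(z,\xi)$ on $V$. Here
$z=\ip\beta h-2\pi\ri m$, and $\xi$ is the orthogonal projection onto the mirror.
Then $\de_z=\beta/2$, and the reflection in the mirror is
$(z,\xi)\mapsto(-z,\xi)$.

\begin{lem}\label{lem:local}
There is a dense open set $M^{\rm gen}\subset M$, stable under the flow of $e$,
with the following properties.
\begin{enumerate}
\item[(i)] The eigenvalues of $\cU$ are distinct on $M^{\rm gen}$, and
$\varpi^{-1}(M^{\rm gen})$ meets each mirror in a dense subset.
\item[(ii)] Suppose that $x_0\in\varpi^{-1}(M^{\rm gen})$ lies on a mirror. Then
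it lies on no other, $(z^2,\xi)$ are coordinates on $M$ near $\varpi(x_0)$, and
the eigenvalue $u_i$ that vanishes at $\varpi(x_0)$ has the form
\begin{equation}\label{eq:local}
u_i=f(z^2,\xi)\,z^2,\qquad f\text{ holomorphic},\qquad
8\,\eta_if\big|_{z=0}=-1 .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Let $x_0$ lie on exactly one mirror. The map $\varpi$ is even in $z$, so it is a
holomorphic function of $(z^2,\xi)$. Its Jacobian in these variables is a constant
multiple of $\Delta/z$, which is non-zero at $x_0$. So $(z^2,\xi)$ are coordinates
near $\varpi(x_0)$. By \eqref{eq:det}, $\det\cU$ is a unit times $z^2$; in
particular its differential at $\varpi(x_0)$ is non-zero.

Let $\Sigma'\subset\Sigma$ be the image of the points lying on two or more
mirrors. In the coordinates $(Y_1,\dots,Y_l,s)$ on $M$, the sets $\Sigma$ and
$\Sigma'$ are products of the $s$-line with algebraic subsets of $\bbC^l$, of
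codimension one and at least two. The orbits of $e$ are the lines parallel to the
$Y_k$-axis. By \eqref{eq:shift}, the polynomial $\det\cU|_{s=0}$ is monic of
degree $l+1$ in $Y_k$. By the previous paragraph it has no repeated factor. Hence
the orbits of $e$ that meet $\Sigma$ in $l+1$ distinct points, none in $\Sigma'$,
form a non-empty Zariski open family. Let $M^{\rm gen}$ be their union.

By \eqref{eq:shift}, the orbit through $y$ meets $\Sigma$ at the points
$y-u_i(y)e$. So the eigenvalues are distinct on $M^{\rm gen}$. The hypersurface
$\Sigma$ is finite over the space of orbits, so $M^{\rm gen}\cap\Sigma$ is dense
in $\Sigma$. Each mirror maps to $\Sigma$ by a local isomorphism away from the
other mirrors, and (i) follows.

In (ii), the eigenvalues other than $u_i$ are units, so $u_i=fz^2$ with $f$ a
unit. Evaluating \eqref{eq:candual} on $\de_z=\beta/2$ gives
\[
-\frac12=\eta^\flat(\de_z,\de_z)=\sum_j\frac{\eta_j}{u_j}\,(\de_zu_j)^2 .
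\]
Let $z\to0$. The terms with $j\neq i$ tend to zero, because $u_j$ is even in $z$.
The remaining term tends to $4\eta_if$.
\end{proof}

\subsection{Landau--Ginzburg mirror symmetry}\label{sec:LG}

The next proposition reduces Theorem~\ref{thm:ms} to Theorem~\ref{thm:dd}.

\begin{prop}\label{prop:LG}
We have $\eta_{\rm LG}=\eta$, $c_{\rm LG}=c$, $\eta^\flat_{\rm LG}=\eta^\flat$ and
$c^\flat_{\rm LG}=c^\flat$.
\end{prop}

\begin{proof}
It suffices to work on the dense open set of $y\in M^{\rm gen}\setminus\Sigma$ for
which $\cP(y;0,\mu)$ has distinct roots. There the factors of \eqref{eq:roots}
describe distinct branches of $C_y$. If $\lambda\in\bbC$ is not one of the
$u_i(y)$, then $y-\lambda e\notin\Sigma$. We can then choose $h$ in
\eqref{eq:roots} to be locally holomorphic in $\lambda$, and no branch is
ramified. So all zeros of $\rd\lambda$ lie over the values $u_i(y)$.

Fix $i$, and apply Lemma~\ref{lem:local} at a point $x_0=(h_0,s)$ over
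$y-u_i(y)e$. Let $\beta$ be the root of its mirror. By \eqref{eq:shift} and
\eqref{eq:local}, the equation $\varpi(z,\xi)=y-\lambda e$ implies
\begin{equation}\label{eq:lambda}
\lambda=u_i(y)-fz^2 .
\end{equation}
At $\varpi(x_0)$ we have $e(z^2)=1/f\neq0$, since $e(u_i)=1$. The equation can
therefore be solved for $\lambda$ and $\xi$ as holomorphic functions of $(y,z^2)$.
For fixed $y$ we get $h=h_0+\frac z2\beta+O(z^2)$, so the branch indexed by
$\gamma\in\cW\omega$ is
\begin{equation}\label{eq:mu}
\log\mu_\gamma(z)=\ip\gamma{h_0}+\tfrac12\ip\gamma\beta\,z+O(z^2).
\end{equation}
Moreover $\mu_\gamma(-z)=\mu_{r_\beta\gamma}(z)$, where $r_\beta\in\cW$ is the
reflection in $\beta$.

If $\ip\gamma\beta=0$, then $\mu_\gamma$ is even in $z$, hence holomorphic in
$\lambda$, and the branch is unramified. Each pair $\{\gamma,r_\beta\gamma\}$ with
$\ip\gamma\beta\neq0$ gives one simple zero $p$ of $\rd\lambda$, at which both $z$
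and $\log\mu$ are local coordinates on $C_y$. Differentiating \eqref{eq:lambda} at
fixed $\mu$ and setting $z=0$ gives $\delta_X\lambda(p)=X(u_i)$. By
\eqref{eq:local}--\eqref{eq:mu}, and because $\eta_i$ is constant along $e$,
\[
\Res_p\frac{(\rd\log\mu)^2}{\rd\lambda}
=-\frac{\ip\gamma\beta^2}{8f|_{z=0}}=\ip\gamma\beta^2\,\eta_i(y).
\]
By \eqref{eq:index}, the sum of $\ip\gamma\beta^2$ over the pairs is
$\frac12I_\omega\ip\beta\beta=I_\omega$. The residues of $\phi^2/\rd\lambda$ over
$u_i$ thus add up to $\eta_i$, and \eqref{eq:LG} becomes \eqref{eq:can}. Replacing
$\lambda$ by $\log\lambda$ divides the $i$-th terms by $u_i$ and $u_i^2$
respectively, which gives \eqref{eq:candual}.
\end{proof}

\subsection{Dubrovin duality via polar parts}\label{sec:dd}

We now determine $c^\flat$ from its poles and from its limit along the vector
\[
v=(\ho,-1)=\ho-\hd\,E\in V .
\]

\subsubsection{The limit along the marked weight}

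\begin{lem}\label{lem:limit}
In linear coordinates on $V$, the components of $c^\flat$ are independent of $s$,
and are rational functions on $\cT$ with poles only on the mirrors. For
$x\in V^{\rm reg}$, the tensor $c^\flat|_{x+\tau v}$ has a limit $c^\flat_\infty$
as $\tau\to+\infty$, and
\begin{equation}\label{eq:limit}
c^\flat_\infty(\ho,X,X)=-\hd\,\ip XX-\ip\ho X^2\qquad(X\in\fh).
\end{equation}
\end{lem}

\begin{proof}
Let $\cB$ be the ring spanned by the functions $\re^{\ip\gamma h+as}$ with
$\gamma\in\Lambda_w$, $a\in\bbQ$ and $\ip\gamma\ho\leq a$. It is closed under
differentiation. Along $x+\tau v$, each of its elements converges, and its
derivative in $\tau$ tends to zero. The ring $\cB$ contains $\cA$, because
$\omega_i-\gamma$ is a sum of positive roots for $\gamma\in\cW\omega_i$.

Let $J=\de t/\de x$. By \eqref{eq:dual},
\begin{equation}\label{eq:pullback}
c^\flat(X,X',X'')=c\bigl(JX,\ \cU^{-1}JX',\ \cU^{-1}JX''\bigr),
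\end{equation}
with $c$ and $\cU$ written in the coordinates $t_A$. By Theorem~\ref{thm:DZ}, the
entries of $c$, $\cU$ and $J$ lie in $\cB$. By \eqref{eq:det}, so do those of
$\Delta^2\cU^{-1}$ and $\Delta^4c^\flat$. Since $c^\flat$ is independent of $s$ by
\eqref{eq:unit}, setting $s=0$ proves the first assertion. By \eqref{eq:Delta},
\[
\lim_{\tau\to+\infty}\Delta(x+\tau v)=\re^{\ip{\rho}{h+s\ho}}
\prod_{\beta\in\RR^+,\ \ip\beta\ho=0}\bigl(1-\re^{-\ip\beta h}\bigr)\neq0 .
\]
Hence $\cU^{-1}$ and $c^\flat$ converge.

It remains to prove \eqref{eq:limit}, which we need only in type A. For $C\leq l$
we have $\de_{t_C}c_{A,B,l+1}=q\de_q\,c_{ABC}$, so $c_{A,B,l+1}|_{q=0}$ is a
constant. It is homogeneous of degree $2\hd-d_A-d_B$, where $d_{l+1}=0$, so it
vanishes unless $A=B=k$. In the limit, $q\to0$ and $Jv\to-\de_{t_{l+1}}$. By
\eqref{eq:pullback}, the symmetric form $S=c^\flat_\infty(v,\cdot,\cdot)$
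therefore has rank at most one, and $S(E,E)S(X,X)=S(E,X)^2$. Now \eqref{eq:unit}
gives
\[
S(E,E)=-1,\qquad S(E,X)=-\ip\ho X,\qquad
S(X,X)=c^\flat_\infty(\ho,X,X)+\hd\,\ip XX ,
\]
and \eqref{eq:limit} follows.
\end{proof}

\subsubsection{Removing the poles}

\begin{prop}\label{prop:const}
The difference $R=c^\flat|_\fh-c_\RR$ is a constant $\cW$-invariant cubic form on
$\fh$.
\end{prop}

\begin{proof}
Near a point $x_0$ as in Lemma~\ref{lem:local}(ii), only the $i$-th term of
$c^\flat$ in \eqref{eq:candual} can be singular. By \eqref{eq:local} it equals
\[
\eta_ifz^2\Bigl(\frac{2\,\rd z}z+\frac{\rd f}f\Bigr)^3
=-\frac{\rd z^3}z+\text{holomorphic}.
\]
Since $\rd z=\beta$, this is also the polar part of $c_\RR$. Such points are dense
in every mirror, so the rational tensor $R$ has no polar divisor on $\cT$. It is
therefore a finite sum
\[
R=\sum_{\gamma\in\Gamma}R_\gamma\,\re^{\ip\gamma h},\qquad
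\Gamma\subset\Lambda_w,\qquad 0\neq R_\gamma\in\mathrm{Sym}^3\fh^* .
\]
The tensor $c^\flat$ is $\cW$-invariant because it is pulled back from $M$. So is
$c_\RR$, because its summands are even in $\beta$. Hence $R$ is invariant and
$\Gamma$ is $\cW$-stable.

For $h$ off the mirrors, $R(h+\tau\ho)$ converges as $\tau\to+\infty$. This holds
for $c^\flat$ by Lemma~\ref{lem:limit}, and in $c_\RR$ each $\coth$ is constant or
tends to $1$. For generic $h$, the terms of $R$ with the largest $\ip\gamma\ho$ do
not cancel. Thus $\ip\gamma\ho\leq0$ for all $\gamma\in\Gamma$. Every $\cW$-orbit
sums to zero, so in fact $\ip\gamma\ho=0$ on $\Gamma$. A non-zero orbit spans
$\fh$ and cannot be orthogonal to $\ho$. Hence $\Gamma\subset\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:dd} and~\ref{thm:ms}]
We first show that $R=K$. The group $\cW$ has no linear invariant. It has a basic
invariant of degree three only in type $\mathrm{A}_{n-1}$ with $n\geq3$, where the
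invariant cubics are the multiples of $\sigma$ \cite[Ch.~VI, \S4]{Bou}. In all
other cases $R=0=K$. In the remaining case, evaluate $R$ in the limit of
Lemma~\ref{lem:limit}. By \eqref{eq:limit} and \eqref{eq:typeA},
\[
R(\omega_1,\omega_1,\ho)
=-\frac{k(n-k)(n-1)}{n^2}-\frac{(n-k)^2}{n^2}+\frac{n-k}2
=\frac{n-2k}2\cdot\frac{(n-2)(n-k)}{n^2}.
\]
The last factor is $\sigma(\omega_1,\omega_1,\ho)\neq0$, so again $R=K$.

Proposition~\ref{prop:GW} now gives $c_{\rm GW}|_\fh=\hbar\,c^\flat|_\fh$. By
definition $\Psi_*E=\hbar\mathbf 1$. Equations \eqref{eq:order} and
\eqref{eq:etaGW}, with Theorem~\ref{thm:DZ}(i), give
$\Psi^*\eta_{\rm GW}=\eta^\flat$. For the remaining components of the product,
\[
(\Psi^*c_{\rm GW})(E,\cdot,\cdot)=\hbar\,\Psi^*\eta_{\rm GW}
=\hbar\,c^\flat(E,\cdot,\cdot).
\]
This proves Theorem~\ref{thm:dd}. Theorem~\ref{thm:ms} follows from it and
Proposition~\ref{prop:LG}.
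\end{proof}

We close with two checks on the constants. Neither is used in the proof.

\begin{example}[$\RR=\mathrm{E}_8$]
Since $c^\flat|_\fh=c_\RR$, formula \eqref{eq:limit} with $X=\ho$ predicts
$\sum_{\beta\in\RR^+}\ip\beta\ho^3=4\hd^{\,2}=3600$. The numbers of roots with
$\ip\beta\ho=1,\dots,6$ are $30,30,20,15,6,5$, and indeed
$30+240+540+960+750+1080=3600$.
\end{example}

\begin{example}[$\RR=\mathrm{E}_6$]
Let $\omega$ be the highest weight of a $27$-dimensional representation. Then
$\ip\omega\omega=4/3$ and $I_\omega=6$. By Theorem~\ref{thm:ms}, $c_{\rm GW}$ is
computed by the superpotential $\log\lambda$ and the quadratic differential
$\hbar\phi^2=\frac\nu3(\rd\log\mu)^2$. This agrees with the last example of
\cite{BMS}.
\end{example}

\end{document}
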